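\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\Belief}{\textnormal{\texttt{Belief}}}
\newcommand{\Step}{\textnormal{\texttt{Step}}}
\newcommand{\Alg}{\textnormal{\texttt{SparseOMD}}}

\title{Sound search in imperfect information games\\ at a cost independent of their size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
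We study \emph{search} in zero-sum imperfect information games (IIG). A player is shown its current information set, calls a simulator, and picks an action. Its overall play must be $\epsilon$-optimal. With perfect information, sparse sampling achieves this at a cost that does not depend on the number of states. With imperfect information, existing guarantees grow with the number of information sets or with the common-knowledge closure of the current one. We remove this dependence, assuming that the states of an information set can be sampled under one \emph{fixed} policy. For any fixed horizon and number of actions, we prove that $\exp(\Theta(1/\epsilon))$ calls per decision and knowledge of order $\Theta(1/\epsilon)$ are necessary and sufficient. Our procedures define a mirror descent on the whole game whose updates are local, and evaluate only the updates that the current decision needs. The lower bound holds with a single move and two actions per player.
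\end{abstract}

\section{Introduction}

In a game too large to solve, a player can still try to compute its strategy only where the play takes it. This is called search. A search procedure is \emph{sound} if the strategy that it implicitly defines is close to optimal against every opponent.

With perfect information, the size of the game is no obstacle. Sparse sampling finds a near-optimal action in a Markov decision process with a number of simulator calls that is independent of the number of states \citep{kearns2002}. The same is true in stochastic games \citep{kearns2000}. For a fixed horizon, this number is polynomial in $1/\epsilon$.

In imperfect information games (IIGs), the right action depends on what the opponent does in the states that the player considers possible. That depends on what the player does in the states that the opponent considers possible, and so on \citep{frank1998}. Sound methods either sample the whole game \citep{lisy2015} or follow this chain to its end, the \emph{common-knowledge closure} \citep{burch2014,brown2017,sustr2019}. The closure can be nearly as large as the game. \citet{zhang2021} proposed to cut the chain at a low order of knowledge, and showed that doing so can increase exploitability. The known repairs keep the play as safe as a given blueprint strategy, but do not make it $\epsilon$-optimal.

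This leaves the following question, which we have not seen answered. \emph{Is there a sound search procedure for IIGs whose cost is independent of the size of the game, and how many orders of knowledge does it need?}

Our starting point is the \texttt{LocalOMD} algorithm of \citet{fiegel2023local}, designed for learning from trajectories. It ties the weights of a dilated entropy to a \emph{fixed sampling} policy. A global Online Mirror Descent (OMD) step then splits into one small step per information set, driven by a \emph{regularized loss}. We use this idea for a different purpose. Because the sampling policy is fixed, each information set can draw its own data from a distribution that never changes. Because the steps are local, an iterate can be evaluated at one information set without being computed elsewhere. We can thus run OMD on the entire game and pay only for the entries that we read.

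\paragraph{Contributions} Let $H$ be the horizon and $A$ the number of actions at an information set.
\begin{itemize}
\item We give \Alg, a sound search procedure whose cost depends only on $H$, $A$ and $\epsilon$. It uses knowledge of order $O(\kappa H\log(A)/\epsilon)$, where $\kappa\le A^{H-1}$ measures how much a player can influence the observations of the other.
\item We give a variance-reduced variant that makes $\exp(O(1/\epsilon))$ calls for fixed $H$ and $A$.
\item We prove that every sound procedure needs $\exp(\Omega(1/\epsilon))$ calls and knowledge of order $\Omega(1/\epsilon)$, already for $H=1$ and $A=2$. Both rates are therefore optimal, and hidden information makes size-independent search exponentially harder in $1/\epsilon$.
\end{itemize}
These results determine the dependence on the size of the game and on $\epsilon$. They do not determine the dependence on $H$, which is doubly exponential in our worst-case bounds. Appendix~\ref{app:related} discusses related work and the origin of our tools.

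\section{Settings and search procedures}

\subsection{Extensive-form games}

\paragraph{Game definition} A game is a finite tree of states with layers $\cS_1,\dots,\cS_H$. Chance draws an initial state in $\cS_1$. In state $s$, the min-player observes an information set $x(s)$ and the max-player observes $y(s)$. They simultaneously choose $a,b\in[A]$, with $A\ge2$, and chance draws a child of $(s,a,b)$. At depth $H$, the min-player instead pays $\ell(s,a,b)\in[0,1]$ and the play ends. Alternating moves are modeled by actions without effect.

We write $\cX_h$ and $\cY_h$ for the information sets of depth $h$, and $p(s)>0$ for the product of the chance probabilities leading to $s$. Both players have perfect recall: an information set determines the earlier information sets and actions of its owner. Nothing is assumed on the number of states, information sets or chance outcomes.

\paragraph{Realization plans and value} For a policy $\mu$ of the min-player, $\mu_{1:}(x,a)$ is the product of the probabilities of its actions up to and including $(x,a)$, and $\mu_{1:}(x):=\sum_a\mu_{1:}(x,a)$. With the same notation for a policy $\nu$ of the max-player, the expected loss is
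\[V(\mu,\nu)=\sum_{s\in\cS_H}\sum_{a,b}p(s)\,\mu_{1:}(x(s),a)\,\nu_{1:}(y(s),b)\,\ell(s,a,b).\]
We view $V$ as a bilinear form in the realization plans, and apply it also to arbitrary vectors. The value of the game is $V^\star:=\min_\mu\max_\nu V(\mu,\nu)$.

\subsection{Search with a fixed sampling policy}

\paragraph{Simulator} A procedure accesses the game through two kinds of calls, each using fresh randomness.
\begin{itemize}
\item $\Step(s,a,b)$ draws a child of $(s,a,b)$.
\item $\Belief(I)$, for an information set $I$ of either player, draws $s\in I$ with probability proportional to $p(s)$. This is the posterior on $I$ when both players act uniformly.
\end{itemize}
A returned state reveals the information sets and actions along its history and, at depth $H$, its matrix $\ell(s,\cdot,\cdot)$. The uniform policy is our fixed sampling policy. No posterior under any other policy is needed.

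\begin{remark}
Forward simulation alone cannot suffice. Give the min-player one of $n$ equally likely signals, each with its own secret correct action. Then $N$ simulated plays meet the actual signal with probability at most $N/n$. Sampling states from an information set is the usual primitive of determinization methods \citep{cowling2012}, although it can be computationally hard \citep{solinas2023}.
\end{remark}

\paragraph{Soundness, cost and order} A search procedure for the min-player receives the information sets met during one play and answers each with an action. It may keep a memory during this play, and it has no precomputed information. It is \emph{$\epsilon$-sound} if, in every game and against every $\nu$, its expected loss is at most $V^\star+\epsilon$. Its \emph{cost} is the largest number of calls made for one decision.

We measure knowledge on the initial states. The states of the player's initial information set have level $1$. An initial state has level at most $j+1$ if it shares an information set, of either player, with a state of level at most $j$. A procedure has \emph{order} $k$ if all the states that it draws have an initial state of level at most $k$. For $H=1$, this is the order of knowledge of \citet{zhang2021}.

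\begin{theorem}\label{thm:main}
Let $H\ge1$, $A\ge2$ and $0<\epsilon<1/24$. The smallest cost $N^\star$ and the smallest order $k^\star$ of an $\epsilon$-sound search procedure satisfy
\[\frac29\Big(\frac32\Big)^{1/(12\epsilon)}\le N^\star\le(10A)^{42A^{4H}/\epsilon}
\qquad\text{and}\qquad
\frac1{6\epsilon}-4\le k^\star\le2\Big\lceil\frac{8A^{H-1}H\log A}{\epsilon}\Big\rceil.\]
In particular, $\log N^\star=\Theta(1/\epsilon)$ and $k^\star=\Theta(1/\epsilon)$ for fixed $H$ and $A$.
\end{theorem}

This combines Theorems~\ref{thm:omd}, \ref{thm:vr} and~\ref{thm:lower} below. We state most definitions for the min-player only, as those of the max-player are symmetric.

\section{Mirror descent under a fixed sampling policy}

\subsection{The game seen by one player}

For $x\in\cX_h$, define
\[w(x):=A^{-(h-1)}\sum_{s\in x}p(s).\]
This is the probability of reaching $x$ when the min-player plays toward $x$ and the opponent follows the sampling policy. For $h<H$, the information sets $x'$ that directly follow $(x,a)$ consist exactly of the children of $(s,a,b)$ with $s\in x$ and $b\in[A]$. Hence
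\begin{equation}\label{eq:flow}
\sum_{x'\text{ follows }(x,a)}w(x')=w(x),\qquad\text{and}\qquad\sum_{x\in\cX_h}w(x)=A^{h-1}\quad\text{for all }h\le H.
\end{equation}
Thus $P(x'|x,a):=w(x')/w(x)$ is a transition kernel. To sample it, draw $s$ from $\Belief(x)$, draw $b$ uniformly, and observe the information set of $\Step(s,a,b)$.

Let $\E^\mu$ refer to the trajectory with $x_1\sim w$, $a_h\sim\mu(\cdot|x_h)$ and $x_{h+1}\sim P(\cdot|x_h,a_h)$. It visits $(x,a)$ with probability $w(x)\mu_{1:}(x,a)$. For $x\in\cX_H$, set
\begin{equation}\label{eq:loss}
\ell^\nu(x,a):=\E_{s\sim\Belief(x)}\Big[A^{H-1}\sum_b\nu_{1:}(y(s),b)\,\ell(s,a,b)\Big],
\qquad\text{so that}\qquad V(\mu,\nu)=\E^\mu[\ell^\nu(x_H,a_H)].
\end{equation}
The quantity in brackets lies in $[0,A^{H-1}]$. The min-player therefore faces a decision process with a \emph{fixed} kernel, in which the opponent affects only the final loss.

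\subsection{Weighted dilated entropy}

We regularize with the dilated entropy of weights $w$, whose Bregman divergence is
\[D(\mu,\mu'):=\sum_xw(x)\mu_{1:}(x)\,\KL\big(\mu(\cdot|x)\,\|\,\mu'(\cdot|x)\big)=\E^\mu\sum_{h=1}^H\log\frac{\mu(a_h|x_h)}{\mu'(a_h|x_h)}.\]
The divergence from any $\mu$ to the uniform policy is at most $H\log A$, however many information sets there are.

Let $\kappa$ be a known number such that
\[\sum_{s\in x}p(s)\,\nu_{1:}(y(s))\le\kappa\,w(x)\qquad\text{for all }x\in\cX_H\text{ and all }\nu,\]
and such that the same holds with the players exchanged. The choice $\kappa=A^{H-1}$ is always valid. The choice $\kappa=1$ is valid if the observations of each player do not depend on the actions of the other, and in particular if $H=1$. The next lemma, proved in Appendix~\ref{app:omd}, shows that the smoothness of the game in this geometry is also independent of its size.

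\begin{lemma}\label{lem:smooth}
For all policies $\mu,\mu',\nu,\nu'$,
\[\big|V(\mu-\mu',\nu-\nu')\big|\le2\kappa\big(D(\mu,\mu')+D(\nu,\nu')\big),\]
where differences are taken between realization plans.
\end{lemma}

\section{\texttt{SparseOMD} algorithm}

\subsection{Algorithm}

Algorithm~\ref{alg} defines a sequence of profiles $(\mu^r,\nu^r)$ on the whole game, following the mirror prox scheme \citep{nemirovski2004}. Let $\underline r$ be the largest even integer smaller than $r$. Step $r$ starts from the profile of step $\underline r$ and uses the losses induced by the profile of step $r-1$.

\begin{algorithm}[ht]
\caption{\Alg}\label{alg}
\textbf{Input:} number of iterations $K$, batch size $n$, learning rate $\eta$.

\smallskip
\textbf{Table:} $\mu^0$ and $\nu^0$ are uniform. For $r\ge1$, the entry $(r,x)$ is computed as follows when first requested, and is then stored. The entries $(r,y)$ of the max-player are symmetric, with $1-\ell$ in place of $\ell$.

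\smallskip
\quad For each $a\in[A]$ and $i\in[n]$:

\qquad $s\gets\Belief(x)$

\qquad If $x\in\cX_H$: \ $Z_{a,i}\gets A^{H-1}\sum_b\nu^{r-1}_{1:}(y(s),b)\,\ell(s,a,b)$

\qquad Else: draw $b$ uniformly, $s'\gets\Step(s,a,b)$, and $Z_{a,i}\gets q^r(x(s'))$

\quad $\tilde\ell^r(x,a)\gets\frac1n\sum_iZ_{a,i}$ for each $a$

\quad $\mu^r(\cdot|x)$ and $q^r(x)$ are the minimizer and the minimum over the simplex of
\[\phi\mapsto\scal{\tilde\ell^r(x,\cdot)}{\phi}+\tfrac1\eta\KL\big(\phi\,\|\,\mu^{\underline r}(\cdot|x)\big).\]

\textbf{Play:} draw $\tau$ uniformly in $[K]$ once. At each information set $x$ that is met, draw the action from $\mu^{2\tau-1}(\cdot|x)$.
\end{algorithm}

An entry requests only entries of earlier steps, or deeper entries of the same step, so the recursion terminates. Since entries are stored, the procedure behaves as if the whole table had been drawn before the play, independently of it.

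\paragraph{Regularized loss} An information set sends to its parent the optimal value $q^r$ of its own mirror step. This is the regularized loss of \citet{fiegel2023local}, and it makes the local steps add up to a global one. Their algorithm weights the entropy with the player's own sampling policy and updates one trajectory per round, so its rate involves the total number of actions in the game. We weight it with the opponent's sampling policy and chance, and every information set is virtually updated at every step.

\subsection{Theoretical analysis}

\paragraph{Size-independent guarantee} The following theorem is proved in Appendix~\ref{app:omd}.

\begin{theorem}\label{thm:omd}
Let $\epsilon\in(0,1)$, $\eta=1/(2\kappa)$, $K=\lceil8\kappa H\log(A)/\epsilon\rceil$ and $n=\lceil16A^{4H}/\epsilon^2\rceil$. Then \Alg{} is $\epsilon$-sound and has order at most $2K$. Its cost $N$ is at most $(6H(nA)^H)^{2K}$, so that
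\[\log N=O\Big(\frac{\kappa H^2\log A}{\epsilon}\,\log\frac{A^H}{\epsilon}\Big).\]
If the law of each call to \Belief{} is only within total variation $\zeta$ of the exact one, and is supported on the requested information set, then \Alg{} is $(\epsilon+4A^{2H}\zeta)$-sound.
\end{theorem}

The error of an approximate sampler is thus not multiplied by the number of calls.

\paragraph{Optimal rate} The batch size $n$ costs a factor $\log(1/\epsilon)$ in $\log N$. To remove it, we write the opponent's current iterate as the sum of its past increments. We use two samples for the latest increment, four for the one before, and so on. Old increments are cheap to evaluate, so the cost grows only by a constant factor per step. The variance is absorbed by the negative terms of the mirror prox analysis. Appendix~\ref{app:vr} carries this out with Euclidean local steps and the same weights $w$, at the price of a worse dependence on $H$ and $A$.

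\begin{theorem}\label{thm:vr}
For every $K\ge1$, there is a $(20A^{4H}/K)$-sound search procedure of cost at most $(10A)^{2K}$.
\end{theorem}

\section{Lower bound}

We build a game with a single move in which the min-player is asked for one wire of a layered circuit, and the max-player checks one gate. The gates are orthogonal linear maps, so an error on the output cannot fade away through the layers. The input is chosen so that every wire equals $\pm1$, while guessing an output requires inverting a permutation that is hard to invert. The proof is in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
For each $m\ge1$, there is a family of games with $H=1$ and $A=2$ on which:
\begin{enumerate}
\item every $\epsilon$-sound procedure of cost $N$ has $\epsilon\ge\dfrac{1-N(2/3)^m}{6(m+1)}$;
\item every $\epsilon$-sound procedure of order at most $2m$ has $\epsilon\ge\dfrac1{6(m+1)}$, whatever its cost.
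\end{enumerate}
This holds even if the procedure knows the family and may request any state. It extends to all $H\ge1$ and $A\ge2$.
\end{theorem}

For $\epsilon<1/24$, take $m=\lceil1/(12\epsilon)\rceil-2\ge1$, so that $\epsilon<1/(12(m+1))$. An $\epsilon$-sound procedure then has cost above $\frac12(3/2)^m$ and order above $2m$. These are the lower bounds of Theorem~\ref{thm:main}. The upper bounds follow from Theorem~\ref{thm:vr} with $K=\lceil20A^{4H}/\epsilon\rceil$ and from Theorem~\ref{thm:omd} with $\kappa=A^{H-1}$.

\section{Conclusion}

Sound search in zero-sum IIGs does not require common knowledge, and its cost need not depend on the size of the game. For a fixed horizon and number of actions, it requires exactly $\Theta(1/\epsilon)$ orders of knowledge and $\exp(\Theta(1/\epsilon))$ calls. Our procedures are far too costly to run as stated, and the lower bound shows that an efficient one must use additional structure. Two questions remain.

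\paragraph{Dependence on the horizon} When $\kappa=1$, the logarithm of the cost of \Alg{} is polynomial in $H$. In general our bound on it is exponential in $H$. Is a doubly exponential cost necessary when the players can influence each other's observations?

\paragraph{Search from a blueprint} We start from uniform policies. Which property of a precomputed strategy or value function would make a polynomial cost possible while preserving soundness?

\begin{thebibliography}{99}\small
\bibitem[Aaronson and Ambainis(2015)]{aaronson2015} S. Aaronson and A. Ambainis. Forrelation: a problem that optimally separates quantum from classical computing. \emph{STOC}, 2015.
\bibitem[Alacaoglu and Malitsky(2022)]{alacaoglu2022} A. Alacaoglu and Y. Malitsky. Stochastic variance reduction for variational inequality methods. \emph{COLT}, 2022.
\bibitem[Bai et~al.(2022)]{bai2022} Y. Bai, C. Jin, S. Mei, and T. Yu. Near-optimal learning of extensive-form games with imperfect information. \emph{ICML}, 2022.
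\bibitem[Beck et~al.(2023)]{beck2023} C. Beck, A. Jentzen, K. Kleinberg, and T. Kruse. Nonlinear Monte Carlo methods with polynomial runtime for Bellman equations of discrete time high-dimensional stochastic optimal control problems. arXiv:2303.03390, 2023.
\bibitem[Behnezhad et~al.(2023)]{behnezhad2023} S. Behnezhad, M. Roghani, and A. Rubinstein. Local computation algorithms for maximum matching: new lower bounds. \emph{FOCS}, 2023.
\bibitem[Brown and Sandholm(2017)]{brown2017} N. Brown and T. Sandholm. Safe and nested subgame solving for imperfect-information games. \emph{NeurIPS}, 2017.
\bibitem[Burch et~al.(2014)]{burch2014} N. Burch, M. Johanson, and M. Bowling. Solving imperfect information games using decomposition. \emph{AAAI}, 2014.
\bibitem[Cetin et~al.(2025)]{cetin2025} Cetin et al. Online stochastic packing with general correlations. Preprint, 2025.
\bibitem[Cowling et~al.(2012)]{cowling2012} P. Cowling, E. Powley, and D. Whitehouse. Information set Monte Carlo tree search. \emph{IEEE Trans. Comput. Intell. AI Games}, 2012.
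\bibitem[Fiegel et~al.(2023a)]{fiegel2023adapting} C. Fiegel, P. M\'enard, T. Kozuno, R. Munos, V. Perchet, and M. Valko. Adapting to game trees in zero-sum imperfect information games. \emph{ICML}, 2023.
\bibitem[Fiegel et~al.(2023b)]{fiegel2023local} C. Fiegel, P. M\'enard, T. Kozuno, R. Munos, V. Perchet, and M. Valko. Local and adaptive mirror descents in extensive-form games. arXiv:2309.00656, 2023.
\bibitem[Frank and Basin(1998)]{frank1998} I. Frank and D. Basin. Search in games with incomplete information: a case study using Bridge card play. \emph{Artificial Intelligence}, 1998.
\bibitem[Gensbittel et~al.(2022)]{gensbittel2022} F. Gensbittel, M. P\k{e}ski, and J. Renault. Value-based distance between information structures. \emph{Theoretical Economics}, 2022.
\bibitem[Giles(2008)]{giles2008} M. Giles. Multilevel Monte Carlo path simulation. \emph{Operations Research}, 2008.
\bibitem[Girish and Servedio(2025)]{girish2025} U. Girish and R. Servedio. Forrelation is extremally hard. Preprint, 2025.
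\bibitem[Harrow et~al.(2009)]{harrow2009} A. Harrow, A. Hassidim, and S. Lloyd. Quantum algorithm for linear systems of equations. \emph{Physical Review Letters}, 2009.
\bibitem[Hoda et~al.(2010)]{hoda2010} S. Hoda, A. Gilpin, J. Pe\~na, and T. Sandholm. Smoothing techniques for computing Nash equilibria of sequential games. \emph{Mathematics of Operations Research}, 2010.
\bibitem[Kearns et~al.(2000)]{kearns2000} M. Kearns, Y. Mansour, and S. Singh. Fast planning in stochastic games. \emph{UAI}, 2000.
\bibitem[Kearns et~al.(2002)]{kearns2002} M. Kearns, Y. Mansour, and A. Ng. A sparse sampling algorithm for near-optimal planning in large Markov decision processes. \emph{Machine Learning}, 2002.
\bibitem[Lanctot et~al.(2009)]{lanctot2009} M. Lanctot, K. Waugh, M. Zinkevich, and M. Bowling. Monte Carlo sampling for regret minimization in extensive games. \emph{NeurIPS}, 2009.
\bibitem[Lis\'y et~al.(2015)]{lisy2015} V. Lis\'y, M. Lanctot, and M. Bowling. Online Monte Carlo counterfactual regret minimization for search in imperfect information games. \emph{AAMAS}, 2015.
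\bibitem[Liu et~al.(2023)]{liu2023} W. Liu, H. Fu, Q. Fu, and W. Yang. Opponent-limited online search for imperfect information games. \emph{ICML}, 2023.
\bibitem[McFarland(1973)]{mcfarland1973} R. McFarland. A family of difference sets in non-cyclic groups. \emph{Journal of Combinatorial Theory A}, 1973.
\bibitem[Nemirovski(2004)]{nemirovski2004} A. Nemirovski. Prox-method with rate of convergence $O(1/t)$ for variational inequalities with Lipschitz continuous monotone operators and smooth convex-concave saddle point problems. \emph{SIAM Journal on Optimization}, 2004.
\bibitem[Parnas and Ron(2007)]{parnas2007} M. Parnas and D. Ron. Approximating the minimum vertex cover in sublinear time and a connection to distributed algorithms. \emph{Theoretical Computer Science}, 2007.
\bibitem[Rubinstein(1989)]{rubinstein1989} A. Rubinstein. The electronic mail game: strategic behavior under ``almost common knowledge''. \emph{American Economic Review}, 1989.
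\bibitem[Sokota et~al.(2024)]{sokota2024} S. Sokota et al. The update-equivalence framework for decision-time planning. \emph{ICLR}, 2024.
\bibitem[Solinas et~al.(2023)]{solinas2023} C. Solinas, D. Rebstock, N. Sturtevant, and M. Buro. History filtering in imperfect information games: algorithms and complexity. \emph{NeurIPS}, 2023.
\bibitem[\v{S}ustr et~al.(2019)]{sustr2019} M. \v{S}ustr, V. Kova\v{r}\'ik, and V. Lis\'y. Monte Carlo continual resolving for online strategy computation in imperfect information games. \emph{AAMAS}, 2019.
\bibitem[Szab\'o and Welzl(2001)]{szabo2001} T. Szab\'o and E. Welzl. Unique sink orientations of cubes. \emph{FOCS}, 2001.
\bibitem[von Stengel(1996)]{stengel1996} B. von Stengel. Efficient computation of behavior strategies. \emph{Games and Economic Behavior}, 1996.
\bibitem[Zhang and Sandholm(2021)]{zhang2021} B. H. Zhang and T. Sandholm. Subgame solving without common knowledge. \emph{NeurIPS}, 2021.
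\bibitem[Zhang and Jaillet(2025)]{zhang2025} J. Zhang and P. Jaillet. Efficient online mirror descent stochastic approximation for multi-stage stochastic programming. arXiv:2506.15392, 2025.
\end{thebibliography}

\appendix

\section{Related works}\label{app:related}

\paragraph{Learning the whole game} The fixed sampling framework goes back to \citet{lanctot2009}, and dilated regularizers to \citet{hoda2010}. From trajectories, the optimal sample complexity is linear in the total number of actions in the game \citep{bai2022,fiegel2023adapting}. Our bounds avoid this quantity because we use conditional sampling and output only the actions that are requested.

\paragraph{Search with imperfect information} Online outcome sampling \citep{lisy2015} and Monte Carlo continual resolving \citep{sustr2019} converge to optimal play, at rates that depend on the number of information sets. Knowledge-limited methods \citep{zhang2021,liu2023} work on smaller subgames and compare their play with a blueprint. \citet{sokota2024} use search to reproduce one update of a global mirror descent at the current information set. This is close in spirit to one step of our recursion. In economics, sensitivity to high orders of knowledge appears in the e-mail game of \citet{rubinstein1989}, and \citet{gensbittel2022} study how the value of a zero-sum game depends on its information structure.

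\paragraph{Evaluation on demand} Simulating an iterative algorithm only around a queried point is a standard device of sublinear algorithms \citep{parnas2007}. \citet{behnezhad2023} prove a lower bound of this kind that is exponential in $1/\epsilon$, for matchings in graphs of large degree. The closest upper bounds to ours are those of \citet{zhang2025} and \citet{cetin2025}, who evaluate stochastic first-order methods on demand in multistage programs. There all decisions share one filtration, so there is no hierarchy of knowledge, and the exponential cost comes from a long horizon.

\paragraph{Other tools} Appendix~\ref{app:vr} combines the sequence-form constraints \citep{stengel1996} with multilevel sampling across iterations \citep{giles2008,beck2023}. Absorbing the variance in the increments of the iterates is the principle of variance-reduced extragradient methods \citep{alacaoglu2022}. Appendix~\ref{app:lower} borrows from quantum query complexity the encoding of a circuit as a linear system \citep{harrow2009} and the hardness of Hadamard transforms \citep{aaronson2015}. Its inputs are Maiorana--McFarland functions \citep{mcfarland1973}, which \citet{girish2025} used for Forrelation. Its permutation resembles the product construction of \citet{szabo2001}. None of these results is used as a black box.

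\section{\texttt{SparseOMD} analysis}\label{app:omd}

\subsection{Smoothness}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $d_\mu:=|\sqrt{\mu_{1:}}-\sqrt{\mu'_{1:}}|$ and $m_\mu:=\sqrt{\mu_{1:}}+\sqrt{\mu'_{1:}}$, so that $|\mu_{1:}-\mu'_{1:}|=d_\mu m_\mu$. Define $d_\nu$ and $m_\nu$ likewise. Since $|\ell|\le1$,
\[|V(\mu-\mu',\nu-\nu')|\le\sum_{s,a,b}p(s)\,(d_\mu m_\nu)(d_\nu m_\mu)\le\frac12\sum_{s,a,b}p(s)\,d_\mu^2m_\nu^2+\frac12\sum_{s,a,b}p(s)\,d_\nu^2m_\mu^2,\]
where $s\in\cS_H$ and the functions are evaluated at $(x(s),a)$ and $(y(s),b)$. Using $m_\nu^2\le2(\nu_{1:}+\nu'_{1:})$ and the definition of $\kappa$,
\[\sum_{s,a,b}p(s)\,d_\mu^2m_\nu^2\le4\kappa\sum_{x\in\cX_H}\sum_aw(x)\,d_\mu(x,a)^2.\]
The last double sum is the squared Hellinger distance between the laws of $(x_H,a_H)$ under $\mu$ and $\mu'$. It is at most their Kullback--Leibler divergence. This divergence equals $D(\mu,\mu')$, because $(x_H,a_H)$ determines the trajectory. The second term is symmetric.
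\end{proof}

\subsection{From local steps to a global step}

Consider the whole table, and let $\xi^r$ be the sampling error
\[\xi^r(x,a):=\tilde\ell^r(x,a)-\begin{cases}\ell^{\nu^{r-1}}(x,a)&\text{if }x\in\cX_H,\\ \sum_{x'}P(x'|x,a)\,q^r(x')&\text{otherwise,}\end{cases}\]
with the symmetric definition of $\xi^r(y,b)$. Set
\[e^r:=\sum_{x,a}w(x)|\xi^r(x,a)|+\sum_{y,b}w(y)|\xi^r(y,b)|.\]

\begin{lemma}\label{lem:error}
For all $r\ge1$, $\E[e^r]\le A^{2H}(n^{-1/2}+2\zeta)$, where $\zeta=0$ for an exact sampler.
\end{lemma}

\begin{proof}
The number $q^r(x)$ lies between the smallest and the largest entry of $\tilde\ell^r(x,\cdot)$. By induction on the depth, all the variables $Z_{a,i}$ therefore lie in $[0,A^{H-1}]$.

Condition on the entries of earlier steps and on the deeper entries of step $r$. The samples of the entry $(r,x)$ are independent of these. So $\tilde\ell^r(x,a)$ is an average of $n$ independent variables, whose mean is within $A^{H-1}\zeta$ of the term subtracted in $\xi^r(x,a)$. Hence $\E|\xi^r(x,a)|\le A^{H-1}(1/(2\sqrt n)+\zeta)$. By \eqref{eq:flow}, the weights in $e^r$ sum to $2\sum_{h\le H}A^h\le4A^H$. We conclude using $A\ge2$.
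\end{proof}

For profiles $z=(\mu,\nu)$ and $z'=(\mu',\nu')$, define
\[D(z,z'):=D(\mu,\mu')+D(\nu,\nu')\qquad\text{and}\qquad G(z;z'):=V(\mu,\nu')-V(\mu',\nu).\]
The form $G$ is bilinear and $G(z;z)=0$. Write $z^r:=(\mu^r,\nu^r)$.

\begin{lemma}\label{lem:three}
For every table, every $r\ge1$ and every profile $z$,
\[\eta\big[G(z^r;z^{r-1})-G(z;z^{r-1})\big]\le D(z,z^{\underline r})-D(z,z^r)-D(z^r,z^{\underline r})+\eta e^r.\]
\end{lemma}

\begin{proof}
The local minimization has the solution $\mu^r(a|x)=\mu^{\underline r}(a|x)\exp\big(-\eta[\tilde\ell^r(x,a)-q^r(x)]\big)$. So, for any $\mu$,
\[\eta\,\E^\mu\sum_{h=1}^H\big[\tilde\ell^r(x_h,a_h)-q^r(x_h)\big]=D(\mu,\mu^r)-D(\mu,\mu^{\underline r}).\]
By the definition of $\xi^r$ and by \eqref{eq:loss}, the expectation on the left telescopes to
\[V(\mu,\nu^{r-1})+\Xi(\mu)-\sum_{x\in\cX_1}w(x)q^r(x),\qquad\text{where}\qquad\Xi(\mu):=\sum_{x,a}w(x)\mu_{1:}(x,a)\xi^r(x,a).\]
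Hence $\eta[V(\mu,\nu^{r-1})+\Xi(\mu)]+D(\mu,\mu^{\underline r})-D(\mu,\mu^r)$ does not depend on $\mu$. Equate its values at $\mu$ and at $\mu^r$, and use $|\Xi(\mu)-\Xi(\mu^r)|\le\sum_{x,a}w(x)|\xi^r(x,a)|$. Adding the same inequality for the max-player, whose loss is $1-V(\mu^{r-1},\nu)$, gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:omd}}

\textit{Soundness.} Fix $t\in[K]$ and write $z^-,z^\circ,z^+$ for $z^{2t-2},z^{2t-1},z^{2t}$. Apply Lemma~\ref{lem:three} at step $2t-1$ with the comparator $z^+$, and at step $2t$ with an arbitrary comparator $z$. The sum of the two inequalities is
\[-\eta G(z;z^\circ)\le D(z,z^-)-D(z,z^+)-D(z^+,z^\circ)-D(z^\circ,z^-)+\eta\Delta+\eta(e^{2t-1}+e^{2t}),\]
where
\[\Delta:=G(z^\circ-z^+;z^\circ-z^-)=V(\mu^\circ-\mu^+,\nu^\circ-\nu^-)-V(\mu^\circ-\mu^-,\nu^\circ-\nu^+).\]
Lemma~\ref{lem:smooth} gives $\Delta\le2\kappa[D(z^+,z^\circ)+D(z^\circ,z^-)]$. As $2\kappa\eta=1$, the negative terms absorb $\eta\Delta$. Summing over $t$ and using $D(z,z^0)\le2H\log A$, we obtain
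\[\frac1K\sum_{t=1}^K\big[V(\mu^{2t-1},\nu)-V(\mu,\nu^{2t-1})\big]\le\frac{4\kappa H\log A}{K}+\frac1K\sum_{r=1}^{2K}e^r.\]
Take for $\mu$ an optimal policy, so that $V(\mu,\nu^{2t-1})\le V^\star$. The expected loss of the procedure against $\nu$ is $\E[V(\mu^{2\tau-1},\nu)]$. By Lemma~\ref{lem:error}, it exceeds $V^\star$ by at most
\[\frac{4\kappa H\log A}{K}+2A^{2H}\big(n^{-1/2}+2\zeta\big)\le\epsilon+4A^{2H}\zeta.\]

\textit{Cost.} Let $T_r$ be the largest number of calls needed to compute the entries of steps $1,\dots,r$ at one information set, with $T_0=0$. Step $r$ explores a tree of at most $2(nA)^{H-1}$ information sets of one player. Each of them needs its own earlier entries and draws $nA$ samples. Each sample uses at most two calls and at most $H$ entries of the opponent at step $r-1$. Thus
\[T_r\le2(nA)^{H-1}\big[T_{r-1}+nA(2+HT_{r-1})\big],\qquad\text{so}\qquad1+T_r\le6H(nA)^H(1+T_{r-1}).\]
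A decision needs $r\le2K-1$, which gives the stated cost.

\textit{Order.} We show by induction that an entry of step $r$ only involves levels at most $r$, counted from its own initial information set. By perfect recall, the states drawn at $x$ and at its descendants have initial states of level $1$. The entries of the opponent that are requested belong to step $r-1$, and their initial information set contains a state of level $1$. They therefore involve levels at most $1+(r-1)$. The earlier entries of the same player are covered by the induction hypothesis. \qed

\section{Optimal rate analysis}\label{app:vr}

This section proves Theorem~\ref{thm:vr}. We relax the constraints on realization plans with multipliers, so that each local step is a projection onto a box.

\subsection{A saddle point problem on a box}

Let $\Lambda:=A^{H-1}$. Each information set $I$, of either player, holds a block
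\[z(I)=(\rho(I,\cdot),\lambda(I))\in[0,1]^A\times[-\Lambda,\Lambda].\]
Let $\mathcal Z$ be the product of these boxes, with the inner product $\scal z{z'}:=\sum_Iw(I)\,z(I)\cdot z'(I)$. By \eqref{eq:flow}, every $z\in\mathcal Z$ satisfies
\[\|z\|^2\le4A^{H-1}(A+\Lambda^2)\le2A^{3H}=:R^2.\]
Define the residual $\res(I):=\sum_a\rho(I,a)-\rho(I^-,a^-)$, where $I$ directly follows $(I^-,a^-)$. At depth $1$, the last term is replaced by $1$. Write $\rho_\cX,\lambda_\cX$ and $\rho_\cY,\lambda_\cY$ for the parts attached to each player, and set
\[\cL(z):=V(\rho_\cX,\rho_\cY)+\sum_xw(x)\lambda(x)\res(x)-\sum_yw(y)\lambda(y)\res(y).\]
This function is affine in $z_{\min}:=(\rho_\cX,\lambda_\cY)$ and affine in $z_{\max}:=(\rho_\cY,\lambda_\cX)$. The \emph{rounding} of $z$ is the profile that plays proportionally to $\rho(I,\cdot)$ at each $I$, and uniformly if $\rho(I,\cdot)=0$.

\begin{lemma}\label{lem:round}
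Let $(\bar\mu,\bar\nu)$ be the rounding of $\bar z\in\mathcal Z$. For every policy $\nu$,
\[V(\bar\mu,\nu)-V^\star\le\max_{z\in\mathcal Z}\big[\cL(\bar z_{\min},z_{\max})-\cL(z_{\min},\bar z_{\max})\big].\]
\end{lemma}

\begin{proof}
All residuals below are those of $\bar z$. Let $E_h:=\sum_{x\in\cX_h,a}w(x)|\bar\mu_{1:}(x,a)-\bar\rho(x,a)|$ and $E_0:=0$. By the definition of the rounding,
\[\sum_a|\bar\mu_{1:}(x,a)-\bar\rho(x,a)|=\Big|\bar\mu_{1:}(x)-\sum_a\bar\rho(x,a)\Big|\le|\bar\mu_{1:}(x^-,a^-)-\bar\rho(x^-,a^-)|+|\res(x)|,\]
where the first term on the right is zero at depth $1$. With \eqref{eq:flow}, this gives $E_h\le E_{h-1}+\sum_{x\in\cX_h}w(x)|\res(x)|$. As $0\le\ell^\nu\le\Lambda$, it follows that
\[V(\bar\mu,\nu)\le V(\bar\rho_\cX,\nu)+\Lambda\sum_xw(x)|\res(x)|.\]
In the same way, for an optimal policy $\mu^\star$,
\[V^\star\ge V(\mu^\star,\bar\nu)\ge V(\mu^\star,\bar\rho_\cY)-\Lambda\sum_yw(y)|\res(y)|.\]
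Choose $z$ with $\rho_\cX=\mu^\star_{1:}$, $\rho_\cY=\nu_{1:}$ and $\lambda(I)=\Lambda\,\mathrm{sign}(\res(I))$. Realization plans have zero residuals, so the two right-hand sides equal $\cL(\bar z_{\min},z_{\max})$ and $\cL(z_{\min},\bar z_{\max})$.
\end{proof}

Let $F$ be the gradient of $\cL$ in $z_{\min}$ and minus its gradient in $z_{\max}$, for the weighted inner product. Then
\begin{equation}\label{eq:gap}
\scal{F(z')}{z'-z}=\cL(z'_{\min},z_{\max})-\cL(z_{\min},z'_{\max}).
\end{equation}
The $\lambda(I)$-coordinate of $F(z)$ is $-\res(I)$. Its $\rho(I,a)$-coordinate is
\[\begin{cases}\lambda(I)-\sum_{I'}P(I'|I,a)\lambda(I')&\text{at depth less than }H,\\
\lambda(x)+\E_{s\sim\Belief(x)}\big[\Lambda\sum_b\rho(y(s),b)\,\ell(s,a,b)\big]&\text{if }I=x\in\cX_H,\\
\lambda(y)-\E_{s\sim\Belief(y)}\big[\Lambda\sum_{a'}\rho(x(s),a')\,\ell(s,a',a)\big]&\text{if }I=y\in\cY_H.\end{cases}\]
So $F(z)=Mz+c$ with $M$ linear. The vector $c$ is known: it equals $1$ on the multipliers of depth $1$ and $0$ elsewhere.

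A \emph{probe} at $I$ replaces each expectation above by a single sample. It makes at most $2A$ calls, reads at most $A+2$ blocks, and defines a random linear map $\widehat M_I$ with $\E[\widehat M_Iz]=(Mz)(I)$.

\begin{lemma}\label{lem:probe}
With $L:=2A^H$, every vector $z$ satisfies $\sum_Iw(I)\,\E|\widehat M_Iz|^2\le L^2\|z\|^2$. In particular, $\|M\|\le L$.
\end{lemma}

\begin{proof}
Consider the blocks of the min-player. We use $(\alpha+\beta)^2\le2\alpha^2+2\beta^2$, the Cauchy--Schwarz inequality and \eqref{eq:flow}.
\begin{itemize}
\item The $\lambda$-coordinates contribute at most $(2A+2)\sum_{x,a}w(x)\rho(x,a)^2$.
\item In the $\rho$-coordinates, the terms $\lambda(I)$ and $\lambda(I')$ contribute at most $(2A+2)\sum_xw(x)\lambda(x)^2$.
\item At depth $H$, $w(x)$ times the probability that $\Belief(x)$ returns $s$ is $p(s)/\Lambda$. The loss terms thus contribute at most
\[2A\sum_{s\in\cS_H}\frac{p(s)}\Lambda\,\Lambda^2A\sum_b\rho(y(s),b)^2=2A^{2H}\sum_{y\in\cY_H,b}w(y)\rho(y,b)^2.\]
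\end{itemize}
After adding the symmetric terms, each squared coordinate of $z$ has a coefficient of at most $2A+2+2A^{2H}\le L^2$ times its weight. The bound on $\|M\|$ follows from Jensen's inequality.
\end{proof}

\subsection{Procedure and proof of Theorem~\ref{thm:vr}}

Let $z^0:=0$, $\eta:=1/(5L)$ and $\delta^j:=z^j-z^{j-1}$. For $r\ge1$ and each $I$, define
\[\widehat F^r(I):=c(I)+\sum_{j=1}^{r-1}\frac1{2^{r-j}}\sum_{i=1}^{2^{r-j}}\widehat M_I^{r,j,i}\,\delta^j\qquad\text{and}\qquad z^r(I):=\mathrm{clip}\big(z^{\underline r}(I)-\eta\widehat F^r(I)\big).\]
All the probes $\widehat M_I^{r,j,i}$ are independent, and clip is the projection onto the box. As in Algorithm~\ref{alg}, blocks are computed when first requested and then stored. The procedure plays the rounding of $\bar z:=\frac1K\sum_{t=1}^Kz^{2t-1}$, which at $x$ only requires the blocks of $x$.

\textit{Cost.} Let $T_r$ be the largest number of calls needed to compute $z^1(I),\dots,z^r(I)$. Then $T_0=0$ and
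\[T_r\le T_{r-1}+\sum_{j=1}^{r-1}2^{r-j}\big(2A+(A+2)T_j\big).\]
If $T_j\le(10A)^j$ for all $j<r$, then $2A+(A+2)T_j\le4A(10A)^j$, and
\[T_r\le(10A)^r\Big(\frac1{10A}+\frac{8A}{10A-2}\Big)\le(10A)^r.\]
The cost is therefore at most $(10A)^{2K}$.

\textit{Variance.} Let $\xi^r:=\widehat F^r-F(z^{r-1})$. Given the steps before $r$, it is centered, and Lemma~\ref{lem:probe} bounds its second moment by $L^2\sum_{j<r}2^{-(r-j)}\|\delta^j\|^2$. With $S:=\sum_{j=1}^{2K}\|\delta^j\|^2$, this gives
\begin{equation}\label{eq:var}
\sum_{r=1}^{2K}\E\|\xi^r\|^2\le L^2\,\E[S].
\end{equation}

\textit{Soundness.} Write again $z^-,z^\circ,z^+$ for $z^{2t-2},z^{2t-1},z^{2t}$. Blockwise clipping is the projection onto $\mathcal Z$ for the weighted norm. So, for every $z\in\mathcal Z$,
\begin{align*}
2\eta\scal{\widehat F^{2t-1}}{z^\circ-z^+}&\le\|z^+-z^-\|^2-\|\delta^{2t}\|^2-\|\delta^{2t-1}\|^2,\\
2\eta\scal{\widehat F^{2t}}{z^+-z}&\le\|z-z^-\|^2-\|z-z^+\|^2-\|z^+-z^-\|^2.
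\end{align*}
Moreover $\widehat F^{2t}-\widehat F^{2t-1}=M\delta^{2t-1}+\xi^{2t}-\xi^{2t-1}$, so Young's inequality gives
\[\eta\scal{\widehat F^{2t}-\widehat F^{2t-1}}{z^\circ-z^+}\le\tfrac14\|\delta^{2t}\|^2+3\eta^2\big(L^2\|\delta^{2t-1}\|^2+\|\xi^{2t}\|^2+\|\xi^{2t-1}\|^2\big).\]
Add this to half of the two previous inequalities, use $3\eta^2L^2\le1/4$, and sum over $t$:
\[\eta\sum_{t=1}^K\scal{\widehat F^{2t}}{z^{2t-1}-z}\le\tfrac12\|z\|^2-\tfrac14S+3\eta^2\sum_{r=1}^{2K}\|\xi^r\|^2.\]
We now replace $\widehat F^{2t}$ by $F(z^{2t-1})$. This adds $-\eta\sum_t\scal{\xi^{2t}}{z^{2t-1}}+\eta\scal{\sum_t\xi^{2t}}{z}$ to the right-hand side. The first term does not depend on $z$ and has mean zero. The second is at most $\frac12\|z\|^2+\frac{\eta^2}2\|\sum_t\xi^{2t}\|^2$, and the $\xi^{2t}$ are martingale differences. By \eqref{eq:var} and $\eta^2L^2=1/25$,
\[\eta\,\E\Big[\max_{z\in\mathcal Z}\sum_{t=1}^K\scal{F(z^{2t-1})}{z^{2t-1}-z}\Big]\le R^2-\Big(\frac14-\frac3{25}-\frac1{50}\Big)\E[S]\le R^2.\]
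By \eqref{eq:gap} and Lemma~\ref{lem:round}, the expected loss against any $\nu$ exceeds $V^\star$ by at most $R^2/(\eta K)=20A^{4H}/K$. \qed

\section{Lower bound analysis}\label{app:lower}

\subsection{A circuit with wires in $\{-1,1\}$}

The \emph{secret} consists of functions $\theta:\{0,1\}^m\to\{0,1\}$ and $f_i:\{0,1\}^{i-1}\times\{0,1\}^{m-i}\to\{0,1\}$ for $i\in[m]$. All their values are independent uniform bits. Define $\pi:\{0,1\}^m\to\{0,1\}^m$ one coordinate at a time by
\[\pi(v)_i:=v_i\oplus f_i\big(\pi(v)_{<i},v_{>i}\big).\]
For each $i$, each suffix $v_{>i}$ and each $u_{\le i}$, exactly one prefix $v_{\le i}$ gives $\pi(v)_{\le i}=u_{\le i}$. Indeed, this condition is the triangular system $v_j=u_j\oplus f_j(u_{<j},v_{>j})$ for $j=i,\dots,1$. In particular, $\pi$ is a permutation.

We consider real functions on $\Omega:=\{0,1\}^m\times\{0,1\}^m$. Inner products and the norm $\|\cdot\|_1$ are averages over $\Omega$. Let $W_i$ be the Hadamard transform on the two bits $(u_i,v_i)$:
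\[(W_i\phi)(u,v):=\frac12\sum_{u'_i,v'_i\in\{0,1\}}(-1)^{u_iu'_i+v_iv'_i}\,\phi(u',v'),\]
where $(u',v')$ agrees with $(u,v)$ on the other bits. This map is orthogonal. Set
\[\Phi_0(u,v):=(-1)^{\theta(v)+u\cdot\pi(v)}\qquad\text{and}\qquad\Phi_i:=W_i\Phi_{i-1}.\]

\begin{lemma}\label{lem:flat}
Every $\Phi_i$ takes values in $\{-1,1\}$. Moreover $\Phi_m(u,v)=(-1)^{\theta(v^\star)+v\cdot v^\star}$, where $v^\star=\pi^{-1}(u)$.
\end{lemma}

\begin{proof}
With $u'_{>i}=u_{>i}$ and $v'_{>i}=v_{>i}$,
\[\Phi_i(u,v)=2^{-i}\sum_{u'_{\le i},\,v'_{\le i}}(-1)^{u_{\le i}\cdot u'_{\le i}+v_{\le i}\cdot v'_{\le i}+\theta(v')+u'\cdot\pi(v')}.\]
The sum over $u'_{\le i}$ vanishes unless $\pi(v')_{\le i}=u_{\le i}$, in which case it cancels the factor $2^{-i}$. Exactly one $v'_{\le i}$ remains. For $i=m$, it is $v^\star$.
\end{proof}

\begin{lemma}\label{lem:invert}
Fix $u$. A randomized algorithm adaptively queries at most $N$ points $v$, and receives $(\pi(v),\theta(v))$ for each. Then it queries $\pi^{-1}(u)$ with probability at most $N(2/3)^m$.
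\end{lemma}

\begin{proof}
Call a suffix $\sigma\in\{0,1\}^{m-i}$ a node of height $i$. Its \emph{winner} is the unique $v$ with $v_{>i}=\sigma$ and $\pi(v)_{\le i}=u_{\le i}$. Let $n_i$ be the number of nodes of height $i$ whose winner is queried. Then $n_0\le N$, and $n_m$ is the indicator that $\pi^{-1}(u)$ is queried. It suffices to prove $\E[n_i]\le\frac23\E[n_{i-1}]$.

Fix a node $\sigma$ of height $i\ge1$. Call \emph{candidates} the winners of its two children $(0,\sigma)$ and $(1,\sigma)$. They depend only on $f_1,\dots,f_{i-1}$. The winner of $\sigma$ is the candidate with $v_i=u_i\oplus\beta$, where $\beta:=f_i(u_{<i},\sigma)$.

The bit $\beta$ enters the computation of $\pi(v)$ only if $v$ is a candidate. Flipping $\beta$ therefore leaves the run unchanged up to the first query of a candidate, and swaps the candidate that wins. So, if $\gamma$ is the probability that some candidate is queried, the first one queried wins with probability $\gamma/2$ and loses with probability $\gamma/2$.

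Let $\gamma'\le\gamma/2$ be the probability that it loses and that the other candidate is queried later. The winner of $\sigma$ is queried with probability $\gamma/2+\gamma'$. The expected number of queried candidates is at least $\gamma+\gamma'$. Since $\gamma/2+\gamma'\le\frac23(\gamma+\gamma')$, summing over $\sigma$ proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\textit{The game.} The actions are $a,b\in\{-1,1\}$. The information sets of each player are the pairs $(i,\omega)\in\{0,\dots,m\}\times\Omega$. Chance draws the pair $(i,\omega)$ of the max-player uniformly, and then proceeds as follows.
\begin{itemize}
\item If $i=0$, the min-player observes $(0,\omega)$, and the loss is $\frac12+\frac16b\,(a-\Phi_0(\omega))$.
\item If $i\ge1$, then with probability $1/3$ the min-player observes $(i,\omega)$, and the loss is $\frac12(1+ab)$. For each of the four points $\omega'$ with $W_i(\omega,\omega')\ne0$, with probability $1/6$ it observes $(i-1,\omega')$, and the loss is $\frac12(1-2W_i(\omega,\omega')\,ab)$.
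\end{itemize}
All losses lie in $[0,1]$. The secret affects only the losses of the states with $i=0$.

\textit{Exploitability.} Given the secret, let $\phi_i(\omega)\in[-1,1]$ be the mean action of the procedure at $(i,\omega)$. Define $r_0:=\phi_0-\Phi_0$ and $r_i:=\phi_i-W_i\phi_{i-1}$ for $i\ge1$. When the max-player plays $b$ at $(i,\omega)$, the expected loss is $\frac12+\frac16b\,r_i(\omega)$. A best response thus obtains
\[\frac12+\frac1{6(m+1)}\sum_{i=0}^m\|r_i\|_1.\]
By Lemma~\ref{lem:flat}, $\phi_i=\Phi_i$ is a legal policy, so $V^\star=1/2$.

By orthogonality, $\scal{\Phi_i}{r_i}=\scal{\Phi_i}{\phi_i}-\scal{\Phi_{i-1}}{\phi_{i-1}}$ for $i\ge1$. Also $\scal{\Phi_0}{r_0}=\scal{\Phi_0}{\phi_0}-1$. Summing these identities and using $|\Phi_i|=1$ gives $\sum_i\|r_i\|_1\ge1-\scal{\Phi_m}{\phi_m}$. After averaging over the secret, an $\epsilon$-sound procedure must satisfy
\begin{equation}\label{eq:corr}
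\epsilon\ge\frac{1-\E\scal{\Phi_m}{\phi_m}}{6(m+1)}.
\end{equation}

\textit{Cost.} Consider the decision at $(m,(u,v))$. Each call returns one state, and the chance probabilities do not depend on the secret. So each call can be simulated with at most one query of Lemma~\ref{lem:invert}. Condition on $\pi$ and on the run. If $v^\star=\pi^{-1}(u)$ has not been queried, then $\theta(v^\star)$ is still uniform, and so is $\Phi_m(u,v)$ by Lemma~\ref{lem:flat}. Hence $\E[\Phi_m(u,v)\phi_m(u,v)]\le N(2/3)^m$. With \eqref{eq:corr}, this proves the first claim.

\textit{Order.} Give a state rank $2(m-i)+1$ if both players observe layer $i$. Give it rank $2(m-i)+2$ if the max-player observes layer $i$ and the min-player observes layer $i-1$. Two states that share an information set have ranks that differ by at most $1$. An information set $(m,\omega)$ of the min-player only contains a state of rank $1$. Seen from there, the states with $i=0$ thus have level at least $2m+1$. A procedure of order at most $2m$ never draws them, so $\phi_m$ does not depend on the secret. Then $\E\scal{\Phi_m}{\phi_m}=0$, and \eqref{eq:corr} proves the second claim.

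\textit{Larger $H$ and $A$.} Add copies of the action $+1$, and add later steps that have no effect on the loss and in which the players observe only their own actions. Each call still involves a single initial state, so the argument applies unchanged to the first decision. \qed

\end{document}
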